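\documentclass[12pt, a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\Cay}{\mathrm{Cay}}

\title{A short proof of the Aldous property for some nonnormal Cayley graphs on symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le r<k<n$, write $C(n,k;r)$ for the set of $k$-cycles in $S_n$ whose support contains $\{1,\ldots,r\}$. Settling a conjecture of Siemons and Zalesski, Li, Xia and Zhou found all triples $(n,k,r)$ with $n\ge5$ for which the standard representation attains the strictly second largest eigenvalue of $\Cay(S_n,C(n,k;r))$. We give a short, computer-free proof of their theorem. It is a single induction on $n$, with $k$ and $r$ fixed, whose step is an average over point stabilizers. The same induction shows that for $k\le n-2$ this eigenvalue is attained only by the standard representation and, when $k$ is odd, by its product with the sign representation. This confirms a conjecture of Li, Xia and Zhou.
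\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite, simple and undirected, and by the eigenvalues of a graph we mean those of its adjacency matrix. For a regular graph $\Gamma$, the largest eigenvalue below the degree is called the \emph{strictly second largest eigenvalue} and is written $\alpha_2(\Gamma)$. The largest eigenvalue of a Hermitian matrix $M$ is written $\lambda_1(M)$.

Given a finite group $G$ and a set $S=S^{-1}$ of nonidentity elements of $G$, the \emph{Cayley graph} $\Cay(G,S)$ is obtained by joining each $g\in G$ to the elements of $gS$. It is \emph{normal} when $S$ is a union of conjugacy classes, and \emph{nonnormal} otherwise.

Second eigenvalues of Cayley graphs have been studied extensively because they govern expansion \cite{HLW}. Caputo, Liggett and Richthammer \cite{CLR} proved Aldous' conjecture that if $S$ is a generating set of transpositions of $S_n$, then $\alpha_2(\Cay(S_n,S))$ is an eigenvalue of $\sum_{g\in S}g$ on the standard representation. Following \cite{LXZ1}, any Cayley graph on $S_n$ for which this conclusion holds is said to have the \emph{Aldous property}. For normal Cayley graphs with this property, see \cite{HHC,LXZ1,LXZ2,LvZ,PP}. Nonnormal examples include the pancake graphs \cite{C}, the reversal graphs \cite{CT} and a family of full-flag Johnson graphs \cite{GZ}.

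Let $1\le r<k<n$, and let $C(n,k;r)$ consist of the $k$-cycles in $S_n$ whose support contains $[r]=\{1,\ldots,r\}$. Siemons and Zalesski \cite{SZ} showed that the largest eigenvalue of $\Cay(S_n,C(n,k;r))$ arising from the standard representation is
\[
\mu_2(n,k;r)=\frac{(k-2)!}{n-r}\binom{n-r}{k-r}\left((k-1)(n-k)-\frac{(k-r)(k-r-1)}{n-r-1}\right),
\]
and they conjectured that for $n\ge5$ this is always the strictly second largest eigenvalue. The cases $k=2$, $k=3$ and $k=r+1$ are due to \cite{FOW}, \cite{HH} and \cite{SZ}, respectively. Li, Xia and Zhou \cite[Theorem 1.3]{LXZ} settled all cases with $k\ge4$, which completed the following classification.

\begin{thm}[\cite{LXZ}]\label{thm:main}
Let $n\ge5$ and $1\le r<k<n$. The Aldous property fails for $\Cay(S_n,C(n,k;r))$ if and only if
\begin{enumerate}[{\rm (1)}]
\item $(n,k,r)=(6,5,1)$, or
\item $n$ is odd, $k=n-1$ and $r<n/2$.
\end{enumerate}
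\end{thm}

The proof in \cite{LXZ} is a double induction on $n-k$ and $n-r$. Besides an analysis of $k=n-1$, it requires the known case $k=r+1$, an eigenvalue bound for equitable partitions from \cite{HHC} together with a variant for odd $k$, a separate analysis of even $k=n-2$ through the character values on $(n-2)$-cycles, and computer calculations for $n=5,6,7$.

Our purpose is to prove Theorem~\ref{thm:main} without any of these further ingredients, and for all $k\ge2$ at once. The proof gives the values in Table~\ref{tab:main}. It also gives the next theorem, which was posed as \cite[Conjecture 4.7]{LXZ} and verified there for even $k=n-2$ with $r<(n-1)/2$.

\begin{thm}\label{thm:unique}
Let $1\le r<k\le n-2$. Then $\alpha_2(\Cay(S_n,C(n,k;r)))=\mu_2(n,k;r)$. If $k$ is even, then $(n-1,1)$ is the only partition attaining this eigenvalue. If $k$ is odd, then the partitions attaining it are $(n-1,1)$ and $(2,1^{n-2})$.
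\end{thm}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\small
\begin{tabular}{|l|c|c|}
\hline
Parameters ($n\ge5$) & $\alpha_2$ & Partition\\ \hline
$(n,k,r)=(6,5,1)$ & $9$ & $(3,2,1)$\\ \hline
$n$ odd, $k=n-1$, $r<n/2$ & $\min\{n-r,n-2\}\,(n-3)!$ & $(2,1^{n-2})$\\ \hline
all others & $\mu_2(n,k;r)$ & $(n-1,1)$\\ \hline
\end{tabular}
\caption{The value of $\alpha_2(\Cay(S_n,C(n,k;r)))$ and a partition attaining it.}
\label{tab:main}
\end{table}

We fix $k$ and $r$, divide all eigenvalues by the degree, and use induction on $n$. The uniform distribution on $C(n,k;r)$ is an average of conjugates of the uniform distribution on $C(n-1,k;r)$. Hence a partition of $n$ cannot give a larger normalized eigenvalue than all the partitions of $n-1$ contained in it. Meanwhile, the largest normalized eigenvalue of the standard representation increases strictly with $n$. These two facts form the induction step in Section~\ref{sec:step}. The step needs only an upper bound at $n=k+1$, not the Aldous property itself, so the exceptions in Theorem~\ref{thm:main} do not obstruct it.

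The averaging inequality (Lemma~\ref{lem:average}) is a matrix version of the inequality for normalized characters used in the proof of \cite[Lemma 3.1]{LXZ2}; see also \cite{C,PP} for inductions based on the Branching Rule. Averaging over the deleted point is a familiar device in spectral gap estimates, as in \cite{CCL}.

The base $n=k+1$ is treated in Section~\ref{sec:base}. The two decompositions in \eqref{eq:two}, and the use of the Branching Rule to analyse them, come from \cite[Section 3]{LXZ}, and the scalar $z$ in \eqref{eq:two} was computed and estimated in \cite[Section 4]{SZ}. We shorten the argument by applying just one decomposition to each partition, with estimates that remain valid for small $n$. Everything we need from \cite{LXZ,SZ} is proved below.

\section{Preliminaries}\label{sec:prelim}

For a partition $\zeta\vdash n$, let $\rho_\zeta$ be the corresponding irreducible representation of $S_n$, taken to be unitary, and let $d_\zeta$ be its dimension. For $S\subseteq S_n$ put $\rho_\zeta(S)=\sum_{g\in S}\rho_\zeta(g)$; this matrix is Hermitian if $S=S^{-1}$. We say that $\zeta$ \emph{attains} an eigenvalue of $\Cay(S_n,S)$ if that number is an eigenvalue of $\rho_\zeta(S)$.

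The partitions $(n)$ and $(1^n)$ give the trivial and sign representations. The \emph{standard representation} $\rho_{(n-1,1)}$ is the permutation action on the vectors of $\mathbb{C}^n$ with coordinate sum zero, and $\rho_{(2,1^{n-2})}$ is its product with the sign representation. A \emph{hook} is a partition $(a+1,1^b)$ with $a,b\ge0$, and a \emph{near hook} is a partition $(a+1,2,1^{b-1})$ with $a,b\ge1$. The symbol $\zeta^-$ ranges over the partitions obtained by deleting one box from the Young diagram of $\zeta$.

Apart from Schur's Lemma and the inequality $\lambda_1(A+B)\le\lambda_1(A)+\lambda_1(B)$ for Hermitian matrices, we use only the following textbook facts.

\begin{pr}\label{pr:facts}
\begin{enumerate}[{\rm (a)}]
\item {\rm \cite[Proposition 7.1]{KS}} The eigenvalues of $\Cay(S_n,S)$ are those of the matrices $\rho_\zeta(S)$, $\zeta\vdash n$.
\item {\rm (Branching Rule, \cite[Theorem 2.8.3]{S})} The restriction of $\rho_\zeta$ to $S_{n-1}$ is equivalent to $\bigoplus_{\zeta^-}\rho_{\zeta^-}$.
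\item {\rm (Hook Formula, \cite[Theorem 3.10.2]{S})} The product of the hook lengths of $\zeta\vdash n$ is $n!/d_\zeta$.
\item {\rm \cite[Lemma 4.10.3]{S}} For $\zeta\vdash n$, the character of $\rho_\zeta$ on an $n$-cycle is $(-1)^b$ if $\zeta=(a+1,1^b)$, and is $0$ if $\zeta$ is not a hook.
\end{enumerate}
\end{pr}

From now on the integers $1\le r<k$ are fixed, and we set
\[
s=k+1-r,\qquad t=\min\{s,k-1\}.
\]
Thus $s\ge2$, and $t=s$ unless $r=1$, in which case $t=s-1$. For $n>k$ let $H_n=C(n,k;r)$, a set of size $(k-1)!\binom{n-r}{k-r}$, and define
\[
\theta(\zeta)=\frac{\lambda_1(\rho_\zeta(H_n))}{|H_n|}\quad(\zeta\vdash n),\qquad
\theta_n=\max_{\substack{\zeta\vdash n\\ \zeta\ne(n),(1^n)}}\theta(\zeta),\qquad
\nu_n=\frac{\mu_2(n,k;r)}{|H_n|}.
\]
The partitions $(n)$ and $(1^n)$ give the eigenvalues $|H_n|$ and $(-1)^{k-1}|H_n|$. So, whenever $0<\theta_n<1$, Proposition~\ref{pr:facts}(a) yields
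\begin{equation}\label{eq:alpha}
\alpha_2(\Cay(S_n,H_n))=\theta_n|H_n|,
\end{equation}
and $\zeta$ attains this eigenvalue if and only if $\theta(\zeta)=\theta_n$.

The eigenvalues in the next lemma were found in \cite[Section 5]{SZ}.

\begin{lem}\label{lem:standard}
\begin{enumerate}[{\rm (a)}]
\item If $n=k+1$, then the largest and smallest eigenvalues of $\rho_{(n-1,1)}(H_n)$ are $r(n-3)!$ and $-t(n-3)!$.
\item We have $0<\nu_{k+1}<\nu_{k+2}<\cdots<1$, and $\theta((n-1,1))=\nu_n$ for all $n>k$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $h\in H_n$ uniformly at random. Its support contains one given point outside $[r]$ with probability $p$, and two given points outside $[r]$ with probability $q$, where
\[
p=\frac{k-r}{n-r},\qquad q=\frac{(k-r)(k-r-1)}{(n-r)(n-r-1)}.
\]
The formula for $\mu_2(n,k;r)$ reads
\begin{equation}\label{eq:nu}
\nu_n=1-p-\frac{q}{k-1}.
\end{equation}
Let $M$ be the average of the permutation matrices of the elements of $H_n$, so that $M_{ij}$ is the probability that $h(j)=i$. Then $M_{jj}=0$ for $j\le r$, and $M_{jj}=1-p$ for $j>r$. For $i\ne j$, the number $(k-1)M_{ij}$ is $1$, $p$ or $q$ according as none, one or both of $i,j$ exceed $r$.

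It follows that $e_i-e_j$ is an eigenvector of $M$ with eigenvalue $\nu_n$ if $r<i<j$, and with eigenvalue $-1/(k-1)$ if $i<j\le r$. In the standard representation, the orthogonal complement of these vectors is spanned by the vector $v$ with entries $n-r$ on $[r]$ and $-r$ elsewhere. As $M$ is symmetric, $v$ is an eigenvector, and the first coordinate of $Mv$ gives its eigenvalue. Thus the eigenvalues of $\rho_{(n-1,1)}(H_n)/|H_n|$ are
\begin{equation}\label{eq:three}
\nu_n,\qquad \frac{r-1-rp}{k-1}=1-\frac{np}{k-1},\qquad -\frac1{k-1},
\end{equation}
where the last one occurs if and only if $r\ge2$.

If $n=k+1$, then $p=(s-1)/s$, $q=(s-2)/s$ and $|H_n|=s(k-1)(n-3)!$. Multiplying the numbers in \eqref{eq:three} by $s(k-1)$ gives $r$, $r-s$ and $-s$. This proves (a), and shows that $\nu_{k+1}=r/(s(k-1))>0$.

As $n$ grows, $p>0$ decreases strictly and $q\ge0$ does not increase. So $\nu_n$ increases strictly and stays below $1$. Finally, $q<p$ gives $\nu_n>1-kp/(k-1)>1-np/(k-1)$, so the positive number $\nu_n$ is the largest in \eqref{eq:three}.
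\end{proof}

\section{\texorpdfstring{$\mathbf{C(n,n-1;r)}$}{C(n,n-1;r)}}\label{sec:base}

In this section $n=k+1\ge3$, so that $t=\min\{n-r,n-2\}$. Fix $\zeta\vdash n$. For $i\in[n]$, let $K_i$ be the sum of $\rho_\zeta(g)$ over the $(n-2)!$ cycles $g$ of length $n-1$ that fix $i$. These Hermitian matrices are similar to one another, and by Schur's Lemma their sum is a scalar matrix $zI$. Hence
\begin{equation}\label{eq:two}
\rho_\zeta(H_n)=K_{r+1}+\cdots+K_n=zI-(K_1+\cdots+K_r).
\end{equation}
By the Branching Rule and Schur's Lemma, $K_n$ is similar to a direct sum of scalar blocks, one for each $\zeta^-$. By Proposition~\ref{pr:facts}(c) and (d), the block is zero if $\zeta^-$ is not a hook, while for $\zeta^-=(a+1,1^b)$, where $a+b=n-2$, it has size $(n-2)!/(a!\,b!)$ and trace $(-1)^b(n-2)!$. Thus each such hook gives $K_i$ the eigenvalue $(-1)^ba!\,b!$, and $K_i$ has no other nonzero eigenvalues. Taking the trace of $K_1+\cdots+K_n$ gives
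\begin{equation}\label{eq:z}
z=\frac{n\,(n-2)!}{d_\zeta}\sum_{\zeta^-=(a+1,1^b)}(-1)^b.
\end{equation}

\begin{thm}\label{thm:base}
Let $n=k+1$. The maximum of $\lambda_1(\rho_\zeta(H_n))$ over all $\zeta\vdash n$ other than $(n)$ and $(1^n)$ is $c\,(n-3)!$, where
\[
c=\begin{cases}
\max\{r,t\},&\text{if $n$ is odd};\\
3/2,&\text{if }(n,r)=(6,1);\\
r,&\text{otherwise}.
\end{cases}
\]
Equivalently, $\theta_{k+1}=c/(s(k-1))$.
\end{thm}

\begin{proof}
Write $\lambda=\lambda_1(\rho_\zeta(H_n))$. By Lemma~\ref{lem:standard}(a), the partition $(n-1,1)$ gives $\lambda=r(n-3)!$. If $n$ is odd, then $H_n$ consists of odd permutations, so by the same lemma $(2,1^{n-2})$ gives $\lambda=t(n-3)!$. It remains to prove that $\lambda\le c\,(n-3)!$ for all $\zeta\ne(n),(1^n)$, and that equality can occur when $(n,r)=(6,1)$. If no $\zeta^-$ is a hook, then every $K_i$ is zero and $\lambda=0$. Otherwise $\zeta$ is a hook or a near hook.

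Suppose that $\zeta$ is a hook. The two partitions $\zeta^-$ are hooks with consecutive values of $b$, so $z=0$ by \eqref{eq:z}. Let $(a+1,1^b)$ be the one with $b$ odd. The smallest eigenvalue of $K_i$ is $-a!\,b!$, so the second expression in \eqref{eq:two} gives $\lambda\le r\,a!\,b!$. This is at most $r(n-3)!$ if $a\ge1$. If $a=0$, then $n$ is odd and $\zeta=(2,1^{n-2})$, which was treated above.

Now suppose that $\zeta=(a+1,2,1^{b-1})$ with $a,b\ge1$. The only hook among the $\zeta^-$ is $(a+1,1^b)$. If $b$ is odd, then every $K_i$ is negative semidefinite, and the first expression in \eqref{eq:two} gives $\lambda\le0$. So let $b$ be even, which forces $n\ge5$. Then every $K_i$ is positive semidefinite, and the second expression in \eqref{eq:two} gives $\lambda\le z$. The hook lengths of $\zeta$ have product $(n-1)(a+1)(a-1)!\,(b+1)(b-1)!$, so \eqref{eq:z} and the Hook Formula yield
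\[
z=(a+1)(a-1)!\,(b+1)(b-1)!=\left(1+\frac{n-1}{ab}\right)a!\,b!.
\]
\begin{itemize}
\item Let $n$ be odd. Since $ab\ge n-3\ge(n-1)/2$ and $a!\,b!\le(n-3)!$, we have $z\le3(n-3)!$. Also $c\ge3$, because either $r\ge3$ or $t=n-2\ge3$.
\item Let $n$ be even. Then $a$ is even too, so $a,b\ge2$ and $n\ge6$. Hence $ab\ge2(n-4)$ and $a!\,b!\le2(n-4)!$, which give $z\le\frac{3}{n-4}(n-3)!$. This is at most $r(n-3)!$ unless $(n,r)=(6,1)$. In that case $\zeta=(3,2,1)$ and $\rho_\zeta(H_6)=9I-K_1$. The positive semidefinite matrix $K_1$ is singular, as $\zeta^-=(3,2)$ is not a hook. Therefore $\lambda=9=\frac32\cdot3!$.\qedhere
\end{itemize}
\end{proof}

\section{\texorpdfstring{$\mathbf{C(n,k;r)}$ with $\mathbf{k\le n-2}$}{C(n,k;r) with k at most n-2}}\label{sec:step}

The passage from $n-1$ to $n$ rests on the following inequality.

\begin{lem}\label{lem:average}
If $n\ge k+2$ and $\zeta\vdash n$, then $\theta(\zeta)\le\max_{\zeta^-}\theta(\zeta^-)$.
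\end{lem}

\begin{proof}
For $r<j\le n$, let $F_j$ be the set of elements of $H_n$ that fix $j$. Then $F_n=H_{n-1}$, and for $j<n$ the transposition $(j\ n)$ conjugates $F_j$ to $F_n$. Each element of $H_n$ lies in exactly $n-k$ of the sets $F_j$. Hence $(n-k)|H_n|=(n-r)|H_{n-1}|$ and
\[
\frac{\rho_\zeta(H_n)}{|H_n|}=\frac1{n-r}\sum_{j=r+1}^n\frac{\rho_\zeta(F_j)}{|H_{n-1}|}.
\]
Each matrix $\rho_\zeta(F_j)/|H_{n-1}|$ is Hermitian and similar to $\rho_\zeta(H_{n-1})/|H_{n-1}|$, whose largest eigenvalue is $\max_{\zeta^-}\theta(\zeta^-)$ by the Branching Rule. The lemma follows from the subadditivity of $\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We show by induction on $n\ge k+2$ that
\begin{equation}\label{eq:induction}
\theta_{n-1}<\nu_n,
\end{equation}
and obtain the theorem in the course of the induction step.

Let $n=k+2$. By \eqref{eq:nu} and the inequalities $0\le s-2<t\le k-1$,
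\[
s(k-1)\nu_{k+2}=\frac{2s(k-1)-(s-1)(s-2)}{s+1}>\frac{2st-(s-1)t}{s+1}=t.
\]
Also $s(k-1)\nu_{k+2}>s(k-1)\nu_{k+1}=r$. In every case of Theorem~\ref{thm:base} we have $s(k-1)\theta_{k+1}=c\le\max\{r,t\}$, since $t=4$ when $c=3/2$. Thus $\theta_{k+1}<\nu_{k+2}$.

Now assume \eqref{eq:induction} for some $n\ge k+2$. Let $\zeta\vdash n$ be different from $(n)$, $(1^n)$ and $(n-1,1)$, and also from $(2,1^{n-2})$ if $k$ is odd. Then no $\zeta^-$ equals $(n-1)$. Moreover, $\zeta^-=(1^{n-1})$ is possible only for even $k$, and then $\theta(\zeta^-)=-1$. So $\theta(\zeta^-)\le\theta_{n-1}$ for every $\zeta^-$, and Lemma~\ref{lem:average} gives
\[
\theta(\zeta)\le\theta_{n-1}<\nu_n.
\]
On the other hand, $\theta((n-1,1))=\nu_n$ by Lemma~\ref{lem:standard}(b). If $k$ is odd, then $H_n$ consists of even permutations, and $\theta((2,1^{n-2}))=\nu_n$ as well. Hence $\theta_n=\nu_n$, and this maximum is reached precisely at the partitions named in the theorem. As $0<\nu_n<1$, the theorem for this $n$ follows from \eqref{eq:alpha}. Finally, $\theta_n=\nu_n<\nu_{n+1}$, which is \eqref{eq:induction} for $n+1$.
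\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\le n-2$, the Aldous property holds by Theorem~\ref{thm:unique}. Let $k=n-1$. We have just seen that $0<\theta_{k+1}<\nu_{k+2}<1$, so \eqref{eq:alpha} and Theorem~\ref{thm:base} give $\alpha_2(\Cay(S_n,H_n))=c\,(n-3)!$, where $c\ge r$. By Lemma~\ref{lem:standard}(a), the Aldous property fails if and only if $c>r$. This happens exactly when $(n,r)=(6,1)$, or when $n$ is odd and $\min\{n-r,n-2\}>r$. For $n\ge5$, the last inequality is equivalent to $r<n/2$.
\end{proof}

\end{document}
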